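\documentclass[11pt,oneside,reqno]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, mathtools, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{cite}

\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}

\begin{document}

\title{Sharp rates, fluctuations and large deviations\\ for the advancing front of an epidemic}
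\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the particle system of Fausti and S{\o}jmark, in which diffusing individuals reflect off the front of an epidemic and are infected through their local time along it. The system is known to have a mean-field limit, but without a rate. We show that, for every population size $n$, the diffusions can be integrated out exactly: the infection times have the law of a threshold epidemic whose only randomness is $n$ independent uniform variables, and the susceptible individuals are conditionally independent given the infection history. This leads to sub-Gaussian concentration around the limit at the optimal rate $n^{-1/2}$. For identically distributed starting points, we also prove a functional central limit theorem, a moderate deviation principle, and a large deviation principle with an explicit rate function. The drift and volatility need only be Lipschitz, and the feedback may be arbitrarily strong.
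\end{abstract}

\section{Introduction}

This paper describes how the epidemic model of Fausti and S{\o}jmark \cite{FS22} deviates from its large-population limit, on every scale from $n^{-1/2}$ up to order one. The model consists of $n$ diffusions that are killed elastically at a common boundary, where both the position of the boundary and the killing rate respond to the killings that have already happened.

Our starting point is an elementary remark about a single elastic Brownian motion. If $\ell$ is the local time of a reflected Brownian motion $X$, then the elastic killing time satisfies $\Prob(\tau\le t\mid X)=1-e^{-\gamma\ell_t}$. Anyone who only wants to sample $\tau$ may discard the path, since $\tau$ has the same law as
\begin{equation}\label{eq:one}
\inf\bigl\{t\ge0: 1-\E[e^{-\gamma\ell_t}]\ge U\bigr\}
\end{equation}
for a uniform variable $U$. We show that this remark survives the interaction, with no error at finite $n$. Limit theorems for the particle system then reduce to properties of one deterministic map.

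\subsection{The epidemic model}

In \cite{FS22}, the $i$'th individual has a \emph{level of shielding} $X^{i,n}$, which stays above the \emph{front} $A^n$. Until the infection time $\tau^i$, when the individual is removed, it follows
\[
\mathrm{d}X^{i,n}_t=b(t,X_0^i,X^{i,n}_t)\di t+\sigma(t,X_0^i,X^{i,n}_t)\di B^i_t+\tfrac12\di\ell^{i,n}_t,
\]
where $\ell^{i,n}$ is the local time along $A^n$. The \emph{infected proportion}, the front, and the \emph{contagiousness} are
\[
I^n_t=\frac1n\sum_{i=1}^n\one_{\tau^i\le t},\qquad A^n_t=a_0+\alpha\int_0^t\varrho(t-s)I^n_s\di s,\qquad C^n_t=\frac{A^n_t-A^n_{t-\bar d}}{\alpha},
\]
for constants $\alpha,\bar d>0$ and a probability density $\varrho$ on $[0,\bar d]$. Individual $i$ is infected with hazard $\gamma(t,C^n_t)\di\ell^{i,n}_t$. We recall the precise construction in Section \ref{sect:representation}.

Suppose we prescribe a deterministic path $f$ in place of $I^n$, and let $\Phi(f)_t$ be the probability that an individual is then infected by time $t$. The mean-field limit is the fixed point $I=\Phi(I)$. For identically distributed starting points, our first theorem says that $I^n$ has exactly the law of the solution to
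\begin{equation}\label{eq:closed}
\tilde I^n_t=G_n\bigl(\Phi(\tilde I^n)_t\bigr),\qquad t\ge0,
\end{equation}
where $G_n$ is the empirical distribution function of $n$ independent uniform variables.

\subsection{Connections to the stochastic SIR model}

Sellke \cite{Sellke} constructed the stochastic SIR model by giving each susceptible an exponential threshold and declaring an infection when the accumulated infection pressure reaches it. Limit theorems can then be read off from the empirical process of the thresholds; see \cite{ScaliaTomba, Reinert}. This works because everyone is exposed to the same pressure.

In the present model, each individual has a random pressure $\int_0^t\gamma(s,C^n_s)\di\ell^{i,n}_s$ of their own, which grows only on a Lebesgue null set of times. Equation \eqref{eq:closed} says that these may all be replaced by the common pressure $-\log(1-\Phi(I^n)_t)$. Thus the front model is itself a Sellke epidemic, with a pressure that is a nonlinear functional of the whole past.

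\subsection{Related literature}

After constructing the system, \cite{FS22} proves two structural results. One tagged particle is conditionally a generalised elastic Brownian motion \cite[Thm.~2.4]{FS22}, and $I^n$ is within $O(n^{-1/2})$ in $L^2$ of its compensator on compact time intervals \cite[Thm.~2.5]{FS22}. The compensator involves all $n$ local times, so the latter result does not compare $I^n$ with a limit. That step is taken in \cite[Thms.~2.2 and 2.3]{FS26}, where the front and the empirical measures are shown to converge to the unique solution of a free boundary problem. The proof is by compactness and gives no rate. It assumes that $\gamma$ is $C^1$ and bounded away from zero, that $\varrho$ has bounded variation and satisfies a Dini condition at zero, and that the starting points are sub-Gaussian. To our knowledge, this is the strongest existing result for the model. Mean-field limits for related systems with reflection or elastic killing appear in \cite{Barnes, HamblyMeier}.

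The closest work on fluctuations is by Blore, Flynn and Hambly \cite{BFH}. For Brownian particles started from a Poisson process and absorbed at the boundary of the supercooled Stefan problem, they prove a tail bound and a functional central limit theorem under a weak feedback condition. Their tail bound rests on a comparison principle, which we lack because $\gamma$ depends in an arbitrary way on the recent increments of $I^n$. Their central limit theorem uses that the surviving particles are conditionally Poisson given the boundary, as in Sly's work on aggregation \cite{Sly}. The conditional independence in Theorem \ref{thm:threshold} is a fixed-$n$ counterpart of this property. Fluctuations for particles with a given Robin boundary condition are studied in \cite{ChenFan}, and for non-Markovian compartmental epidemics in \cite{PangPardoux}.

Several other ideas that we use have precedents. Transferring limit theorems through a fixed point map goes back to Tanaka; see \cite{CDFM}. Derivatives of reflected diffusions are expressed through the last visit to the boundary in \cite{DeuschelZambotti}; see also \cite{LipshutzRamanan}. Rate functions of relative entropy form are familiar for weakly interacting systems \cite{Fischer}, as is the use of H\"older's inequality to compare with a frozen system \cite{BenArousGuionnet}. Large deviations for contagion through absolutely continuous intensities are obtained in \cite{SpiliopoulosSowers}.

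\subsection{Overview of the rest of the paper}

Section \ref{sect:results} contains the assumptions and our four theorems. The threshold representation is proved in Section \ref{sect:threshold}. Each of the remaining sections combines it with one property of $\Phi$. A Lipschitz estimate gives concentration in Section \ref{sect:concentration}, differentiability gives the Gaussian approximation in Section \ref{sect:fluctuations}, and continuity of likelihood ratios gives large deviations in Section \ref{sect:ldp}.

\section{The threshold representation and its consequences}\label{sect:results}

We first state the exact representation (Theorem \ref{thm:threshold}), and then the results for large populations (Theorems \ref{thm:concentration}, \ref{thm:clt} and \ref{thm:ldp}).

\subsection{Assumptions and exact representation}\label{sect:representation}

The following two assumptions are in force throughout. They are those of \cite{FS22}, except that we do not need $\varrho$ to be right-continuous.

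\begin{assump}[Coefficients]\label{assump:coefficients}
The function $\gamma:[0,\infty)\times[0,1]\to[0,\infty)$ is continuous, $\varrho$ is a probability density on $[0,\bar d]$, and $b,\sigma$ are jointly measurable. For each $T>0$ there is a constant $L$ such that, for $t\le T$ and all $x_0$,
\begin{itemize}
\item $b(t,x_0,x)$ is $L$-Lipschitz in $x$, with $|b(t,x_0,x)|\le L(1+|x_0|+|x|)$, and
\item $\sigma(t,x_0,x)$ is $L$-Lipschitz in $(t,x)$, with $L^{-1}\le\sigma\le L$.
\end{itemize}
\end{assump}

\begin{assump}[Random inputs]\label{assump:inputs}
The input of individual $i$ consists of a starting point $X_0^i$ with law $\mu_i$ on $[a_0,\infty)$, a Brownian motion $B^i$, and standard exponential variables $\chi^{i,(1)},\dots,\chi^{i,(n)}$. All of these are independent.
\end{assump}

We work in the augmented filtration generated by the inputs, with the starting points and the exponential variables known at time zero. The argument $x_0$ of $b$ and $\sigma$ is usually suppressed. We write $\|u\|_t=\sup_{s\le t}|u_s|$ and $(\varrho*u)_t=\int_0^t\varrho(t-s)u_s\di s$, and $\kappa$ denotes a constant that may change from line to line.

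Let $\M$ be the set of non-decreasing right-continuous functions $f:[0,\infty)\to[0,1]$, extended by zero to negative times. For $f\in\M$, set
\[
A[f]=a_0+\alpha\,\varrho*f,\qquad C[f]_t=\frac{A[f]_t-A[f]_{t-\bar d}}{\alpha},\qquad g[f]_t=\gamma(t,C[f]_t),
\]
with $A[f]=a_0$ at negative times. The front $A[f]$ is non-decreasing and absolutely continuous, with derivative $\alpha\int_{[0,t]}\varrho(t-s)\di f_s$. Given a starting point $X_0$ and a Brownian motion $B$, let $(X[f],K[f])$ solve
\begin{equation}\label{eq:decoupled}
X_t=X_0+\int_0^tb(s,X_s)\di s+\int_0^t\sigma(s,X_s)\di B_s+K_t\ \ge\ A[f]_t,
\end{equation}
where $K$ is continuous, non-decreasing, starts from zero, and grows only when $X=A[f]$. Picard iteration with the Skorokhod map gives a unique strong solution, also when $f$ is an adapted process. The contact times form a Lebesgue null set, so Tanaka's formula shows that the local time along the front is $2K[f]$. Hence the cumulative hazard is
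\[
\Lambda[f]_t=2\int_0^tg[f]_s\di K[f]_s.
\]
For deterministic $f$ and $X_0\sim\mu$, we define
\begin{equation}\label{eq:Phi}
\Phi_\mu(f)_t=1-\E\bigl[e^{-\Lambda[f]_t}\bigr],\qquad \langle\nu^\mu_t[f],\phi\rangle=\E\bigl[e^{-\Lambda[f]_t}\phi(X[f]_t)\bigr].
\end{equation}
These are deterministic maps of $f$. An expression such as $\Phi_\mu(I^n)$ always means that the map is evaluated at the realised path.

In this notation, the construction in \cite[Thm.~2.3 and App.~A]{FS22} reads as follows, where a superscript $i$ indicates that the $i$'th input is used. Start from $\varsigma_0=0$ and $f^0=0$. The $k$'th infection time $\varsigma_k$ is the first $t\ge\varsigma_{k-1}$ at which
\begin{equation}\label{eq:construction}
\Lambda^i[f^{k-1}]_t-\Lambda^i[f^{k-1}]_{\varsigma_{k-1}}\ge\chi^{i,(k)}
\end{equation}
for some $i$ that is still susceptible. For that almost surely unique $i$, we set $\tau^i=\varsigma_k$, and we continue with $f^k=f^{k-1}+\frac1n\one_{[\varsigma_k,\infty)}$. Finally, $X^{i,n}=X^i[I^n]$ on $[0,\tau^i)$.

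\begin{thm}[Exact threshold representation]\label{thm:threshold}
Fix $n\ge1$ and let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$.
\begin{enumerate}[(i)]
\item The infection times $(\tau^1,\dots,\tau^n)$ have the same joint law as the unique solution of
\begin{equation}\label{eq:threshold}
\tilde\tau^i=\inf\{t\ge0:\Phi_{\mu_i}(\tilde I^n)_t\ge U_i\},\qquad\tilde I^n_t=\frac1n\sum_{i=1}^n\one_{\tilde\tau^i\le t}.
\end{equation}
\item Fix $t\ge0$. Given the infection history $\mathcal I^n_t=\sigma(\{\tau^j\le s\}:s\le t,\,j\le n)$, the positions $X^{i,n}_t$ of the susceptible individuals are independent, with laws $\nu^{\mu_i}_t[I^n]/(1-\Phi_{\mu_i}(I^n)_t)$.
\item If $\mu_i=\mu$ for all $i$, then \eqref{eq:closed} holds with $\Phi=\Phi_\mu$, and
\begin{equation}\label{eq:universal}
\Prob\Bigl(\sup_{t\ge0}|I^n_t-\Phi_\mu(I^n)_t|>\eps\Bigr)\le2e^{-2n\eps^2}\qquad\text{for all }\eps>0.
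\end{equation}
\end{enumerate}
\end{thm}

The proof is in Section \ref{sect:threshold}. Part (ii) decouples all the susceptible individuals at once, whereas \cite[Thm.~2.4]{FS22} treats one at a time. Compared with \cite[Thm.~2.5]{FS22}, part (iii) approximates $I^n$ by a functional of $I^n$ alone, on the whole time axis, with a Gaussian tail that does not depend on the coefficients.

\subsection{Behaviour in large populations}

From now on, we fix $T>0$ and write $\M_T$ for the restrictions to $[0,T]$ of the functions in $\M$. Path spaces carry the uniform topology and the $\sigma$-algebra generated by the coordinates. Large deviation bounds are understood for measurable sets, in terms of their interiors and closures. We set $\mu=\frac1n\sum_i\mu_i$ and $\Phi=\Phi_\mu$.

\begin{assump}[Lipschitz infection rate]\label{assump:lipschitz}
The function $\gamma$ is Lipschitz on $[0,T]\times[0,1]$, and
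\[
m(\mu):=1+\int\esssup_{t\le T}|b(t,x_0,a_0)|\,\mu(\mathrm{d}x_0)<\infty.
\]
\end{assump}

The condition on $m(\mu)$ holds if $\mu$ has a first moment, and it holds for every $\mu$ if $b$ does not depend on $x_0$. Let $P^n_t=\frac1n\sum_i\one_{t<\tau^i}\delta_{X^{i,n}_t}$. For finite measures, let $d_{\mathrm{BL}}(\nu,\nu')$ be the supremum of $|\langle\nu-\nu',\phi\rangle|$ over $1$-Lipschitz functions with $|\phi|\le1$. Let $d(\nu,\nu')$ be the same supremum restricted to $\phi$ of total variation at most one. Both distances metrise weak convergence.

\begin{thm}[Concentration at the optimal rate]\label{thm:concentration}
Let Assumption \ref{assump:lipschitz} hold. Then $\Phi$ has a unique fixed point $I=I^\mu$ in $\M_T$. There is a constant $\kappa$, depending only on $T$, the coefficients, and an upper bound for $m(\mu)$, such that the following hold for all $n\ge1$ and $\eps>0$.
\begin{enumerate}[(i)]
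\item We have $\Prob(\|I^n-I\|_T>\eps)\le\kappa e^{-n\eps^2/\kappa}$.
\item If $\mu_i=\mu$ for all $i$, then $\Prob(d(P^n_t,\nu_t^\mu[I])>\eps)\le\kappa e^{-n\eps^2/\kappa}$ for every $t\le T$.
\item If $b$ and $\sigma$ do not depend on $x_0$, then $\|I^\mu-I^{\mu'}\|_T\le\kappa\,d_{\mathrm{BL}}(\mu,\mu')$ for any other initial law $\mu'$.
\end{enumerate}
\end{thm}

This is proved in Section \ref{sect:concentration}. Since $\|A^n-A[I]\|_T\le\alpha\|I^n-I\|_T$, parts (i) and (iii) put a rate on the convergence of the front in \cite[Thm.~2.3]{FS26}, also for deterministic starting points. They require no positivity of $\gamma$, no regularity of $\varrho$, and no Gaussian moments. Under the assumptions of \cite{FS26}, uniqueness of limits shows that $(\nu^\mu[I],A[I])$ is the solution of the free boundary problem studied there.

To describe the fluctuations, suppose that $\gamma=\gamma(t,y)$ is $C^1$, and let $A,C,g,X,K,\Lambda$ without brackets correspond to $f=I$. Define
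\[
N_t=\int_0^t\partial_xb(s,X_s)\di s+\int_0^t\partial_x\sigma(s,X_s)\di B_s,\qquad\zeta_t=\sup\{s\le t:X_s=A_s\},
\]
where derivatives are set to zero if they do not exist, and $\sup\emptyset=0$. Let $\Ex$ be the stochastic exponential of $N$. For a continuous perturbation $h$ of the front, vanishing on $(-\infty,0]$, set
\begin{equation}\label{eq:dots}
\begin{gathered}
\dot X_t=h_{\zeta_t}\frac{\Ex_t}{\Ex_{\zeta_t}},\qquad\dot K_t=\dot X_t-\int_0^t\dot X_s\di N_s,\\
\dot\Lambda_t=\frac2\alpha\int_0^t\partial_y\gamma(s,C_s)(h_s-h_{s-\bar d})\di K_s+2g_t\dot K_t-2\int_0^t\dot K_s\di g_s.
\end{gathered}
\end{equation}
We then define a linear operator on bounded measurable functions $z:[0,T]\to\R$ by
\begin{equation}\label{eq:L}
(\Lin z)_t=\E\bigl[e^{-\Lambda_t}\dot\Lambda_t\bigr]\qquad\text{with }h=\alpha\,\varrho*z.
\end{equation}
For example, if $b$, $\sigma$ and $\gamma$ are constant, then $(\Lin z)_t=2\alpha\gamma\,\E[e^{-2\gamma K_t}(\varrho*z)_{\zeta_t}]$.

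\begin{thm}[Gaussian fluctuations and moderate deviations]\label{thm:clt}
Let $\mu_i=\mu$ for all $i$ and $n$, and let Assumption \ref{assump:lipschitz} hold with $\gamma\in C^1([0,T]\times[0,1])$. For a standard Brownian bridge $\mathbb B$, the equation
\begin{equation}\label{eq:Z}
Z_t=(\Lin Z)_t+\mathbb B(I_t),\qquad t\le T,
\end{equation}
has a unique continuous solution, which is a centred Gaussian process. For each $n$, one can couple $I^n$ with a copy $Z^n$ of $Z$ in such a way that
\begin{equation}\label{eq:coupling}
\lim_{n\to\infty}\frac1{r_n^2}\log\Prob\bigl(\|\sqrt n(I^n-I)-Z^n\|_T>\eta r_n\bigr)=-\infty
\end{equation}
for all $\eta>0$ and all sequences with $1\le r_n=o(\sqrt n)$. In particular:
\begin{enumerate}[(i)]
\item $\sqrt n\,(I^n-I,A^n-A)$ converges in law to $(Z,\alpha\,\varrho*Z)$.
\item If $r_n\to\infty$ and $r_n=o(\sqrt n)$, then $\sqrt n(I^n-I)/r_n$ satisfies a large deviation principle with speed $r_n^2$ and good rate function
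\[
z\mapsto\inf\Bigl\{\frac12\int_0^1(\partial_uw)^2\di u:\ w\in H^1_0(0,1),\ z=\Lin z+w\circ I\Bigr\}.
\]
\end{enumerate}
\end{thm}

The proof is in Section \ref{sect:fluctuations}. We always have $I_T<1$, so $Z$ is non-zero unless $I_T=0$. Outside this trivial case, the rate $n^{-1/2}$ in Theorem \ref{thm:concentration}(i) cannot be improved.

Our last result gives the exponential cost of an epidemic that follows a macroscopically different course. For $f\in\M_T$, let $\pi_f$ be the probability measure on $[0,T]\cup\{\infty\}$ with $\pi_f([0,t])=f_t$. Writing $H$ for relative entropy, set $J(f)=H(\pi_f\mid\pi_{\Phi(f)})$. That is,
\[
J(f)=\int_0^T\log\frac{\mathrm{d}f}{\mathrm{d}\Phi(f)}\di f+(1-f_T)\log\frac{1-f_T}{1-\Phi(f)_T}
\]
if $\pi_f\ll\pi_{\Phi(f)}$, and $J(f)=\infty$ otherwise.

\begin{thm}[Large deviations]\label{thm:ldp}
Let $\mu_i=\mu$ for all $i$ and $n$. Then $J$ has compact level sets in $\M_T$, and $I^n$ satisfies the large deviation upper bound with speed $n$ and rate function $J$. If, in addition, $\gamma>0$, $\varrho$ is bounded, and $\int e^{cx^2}\mu(\mathrm{d}x)<\infty$ for some $c>0$, then the full large deviation principle holds.
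\end{thm}

This is proved in Section \ref{sect:ldp}. It does not use Assumption \ref{assump:lipschitz}, nor uniqueness of the mean-field limit.

\begin{rmk}[Scope]
For identically distributed starting points, the assumptions of \cite{FS26} imply those of all four theorems. We do not treat fluctuations or large deviations for other starting points. Apart from \eqref{eq:universal}, our estimates concern a finite horizon, and Theorem \ref{thm:concentration}(ii) concerns one time at a time.
\end{rmk}

\section{Threshold representation of the particle system}\label{sect:threshold}

In this section we compute the law of the infection history. The point is that, once the order of the infections is prescribed, the $l$'th infection time can be generated from the inputs of the first $l$ infected individuals alone. We begin with a pathwise estimate, which is also the basis of Sections \ref{sect:concentration} and \ref{sect:fluctuations}.

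\subsection{Comparing two fronts}

Let $f^1$ and $f^2$ be adapted processes with paths in $\M$. Write $A^j,X^j,K^j,\Lambda^j$ for the corresponding objects, built from the same $X_0$ and $B$, and let $D=X^2-X^1$. Set $N^\Delta=\int b^\Delta\di t+\int\sigma^\Delta\di B$, where
\[
b^\Delta_t=\frac{b(t,X^2_t)-b(t,X^1_t)}{D_t},\qquad\sigma^\Delta_t=\frac{\sigma(t,X^2_t)-\sigma(t,X^1_t)}{D_t}.
\]
When $D_t=0$, we use $\partial_xb(t,X^1_t)$ and $\partial_x\sigma(t,X^1_t)$ instead, again set to zero if they do not exist. Let $\Ex^\Delta$ be the stochastic exponential of $N^\Delta$.

\begin{lemma}[Pathwise comparison]\label{lem:comparison}
Let $w=D/\Ex^\Delta$ and $v=(A^2-A^1)/\Ex^\Delta$. Almost surely, $K^2$ does not grow while $w>v$, $K^1$ does not grow while $w<v$, and
\begin{equation}\label{eq:barrier}
w_s\wedge\min_{[s,t]}v\ \le\ w_t\ \le\ w_s\vee\max_{[s,t]}v\qquad\text{for all }s\le t.
\end{equation}
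Almost surely, for every $t$ such that $f^1=f^2$ on $[0,t)$, we have $(X^1,K^1,\Lambda^1)=(X^2,K^2,\Lambda^2)$ on $[0,t]$. If $f^1,f^2$ are deterministic and $p\ge1$, then
\begin{equation}\label{eq:Lp}
\E\bigl[\|X^2-X^1\|_t^p+\|K^2-K^1\|_t^p\bigr]\le\kappa\|A^2-A^1\|_t^p,\qquad t\le T,
\end{equation}
where $\kappa$ depends only on $p$, $L$ and $T$.
\end{lemma}

\begin{proof}
We have $\mathrm{d}D=D\di N^\Delta+\mathrm{d}(K^2-K^1)$, so variation of constants gives $\mathrm{d}w=(\Ex^\Delta)^{-1}\di(K^2-K^1)$. If $w>v$, then $X^2-A^2>X^1-A^1\ge0$, so $K^2$ is locally constant and $w$ is non-increasing. Symmetrically, if $w<v$, then $K^1$ is locally constant and $w$ is non-decreasing.

Suppose $w_t$ exceeds the right-hand side of \eqref{eq:barrier}, and let $r\in[s,t)$ be the last time at which $w$ equals that level. Then $w>v$ on $(r,t]$, so $w_t\le w_r$, which is a contradiction. The lower bound is symmetric.

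Taking $s=0$, we obtain
\[
\|D\|_t\le\|\Ex^\Delta\|_t\,\|1/\Ex^\Delta\|_t\,\|A^2-A^1\|_t.
\]
If $f^1=f^2$ on $[0,t)$, then $A^1=A^2$ on $[0,t]$, so $w$ and hence $K^2-K^1$ vanish there. Finally, $|b^\Delta|,|\sigma^\Delta|\le L$, so all moments of $\|\Ex^\Delta\|_T$ and $\|1/\Ex^\Delta\|_T$ are bounded in terms of $L$ and $T$. Since
\begin{equation}\label{eq:Kdiff}
K^2_t-K^1_t=D_t-\int_0^tD_s\di N^\Delta_s,
\end{equation}
the Burkholder--Davis--Gundy inequality gives \eqref{eq:Lp}.
\end{proof}

Call a measurable map $\Psi:\M\to\M$ \emph{admissible} if each $\Psi(f)$ is continuous and starts from zero, and $\Psi(f)_t$ is determined by the restriction of $f$ to $[0,t)$.

\begin{lemma}[Continuity]\label{lem:continuity}
For every $\mu$, the map $\Phi_\mu$ is admissible. If $f^k\to f$ almost everywhere on $[0,T]$, then $\|\Phi_\mu(f^k)-\Phi_\mu(f)\|_T\to0$.
\end{lemma}

\begin{proof}
We use that monotone functions converging pointwise to a continuous limit converge uniformly on $[0,T]$. By dominated convergence, $A[f^k]\to A[f]$ and hence $g[f^k]\to g[f]$ uniformly. By \eqref{eq:Lp}, $K[f^k]\to K[f]$ uniformly in probability. Thus $\Lambda[f^k]_t\to\Lambda[f]_t$ in probability, and $\Phi_\mu(f^k)\to\Phi_\mu(f)$ pointwise, hence uniformly. This also gives measurability. The other requirements follow from the continuity of $\Lambda[f]$ and Lemma \ref{lem:comparison}.
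\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

By the \emph{threshold system} for admissible maps $\Psi_1,\dots,\Psi_n$, we mean \eqref{eq:threshold} with $\Psi_i$ in place of $\Phi_{\mu_i}$. Up to and including its next infection time, each $\Psi_i(\tilde I^n)$ is determined by the earlier infections. The system is therefore solved, uniquely, by moving from one infection time to the next.

For an increasing sequence $\bs=(s_1,\dots,s_k)$ of positive times, write $f^{\bs}=\frac1n\sum_{l\le k}\one_{[s_l,\infty)}$ and $\bs|l=(s_1,\dots,s_l)$.

\begin{prop}[Law of the infection history]\label{prop:history}
Fix $t\ge0$ and distinct indices $i_1,\dots,i_k$, where $0\le k\le n$, and let $S$ be the set of the other indices. Let $E$ be the event that the individuals infected by time $t$ are exactly $i_1,\dots,i_k$, in this order. With $\Psi_i=\Phi_{\mu_i}$, we have
\begin{multline}\label{eq:history}
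\E\Bigl[\one_E\,F(\tau^{i_1},\dots,\tau^{i_k})\prod_{i\in S}\phi_i(X^{i,n}_t)\Bigr]\\
=\int_{0<s_1<\dots<s_k\le t}F(\bs)\prod_{i\in S}\langle\nu^{\mu_i}_t[f^{\bs}],\phi_i\rangle\,\di\Psi_{i_k}(f^{\bs|k-1})_{s_k}\cdots\di\Psi_{i_1}(0)_{s_1}
\end{multline}
for all bounded measurable $F$ and $\phi_i$. In the threshold system for arbitrary admissible maps, there are almost surely no simultaneous infections, and \eqref{eq:history} holds with the product on the left omitted and the product on the right replaced by $\prod_{i\in S}(1-\Psi_i(f^{\bs})_t)$.
\end{prop}

\begin{proof}
For a sequence $\bs$ of length $j<n$, we define the time $T_i(\bs)$ at which $i$ would be infected if the other infections occurred at the times $\bs$. Set $s_0=0$ and $s_{j+1}=\infty$. In the particle system, $T_i(\bs)$ is the first $r$ such that, for some $l\le j+1$,
\[
r\in(s_{l-1},s_l]\quad\text{and}\quad\Lambda^i[f^{\bs}]_r-\Lambda^i[f^{\bs}]_{s_{l-1}}\ge\chi^{i,(l)}.
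\]
By independence of the exponential variables, $\Prob(T_i(\bs)>r\mid X_0^i,B^i)=\exp(-\Lambda^i[f^{\bs}]_r)$, and so
\begin{equation}\label{eq:survivor}
\E\bigl[\phi(X^i[f^{\bs}]_t)\one_{T_i(\bs)>t}\bigr]=\langle\nu^{\mu_i}_t[f^{\bs}],\phi\rangle.
\end{equation}
In the threshold system, the $i$'th input is $U_i$, and $T_i(\bs)=\inf\{r:\Psi_i(f^{\bs})_r\ge U_i\}$. Both systems have the following properties.
\begin{enumerate}[(a)]
\item $T_i(\bs)$ is a function of the $i$'th input, with continuous distribution function $\Psi_i(f^{\bs})$.
\item For $l\le j$ and $r\le s_l$, we have $T_i(\bs)\le r$ if and only if $T_i(\bs|l-1)\le r$.
\item As long as there has been no tie, the $l$'th infection time $\varsigma_l$ is the minimum of $T_i(\varsigma_1,\dots,\varsigma_{l-1})$ over the remaining individuals, and the minimiser is infected.
\end{enumerate}
For the particle system, (b) comes from Lemma \ref{lem:comparison}, and (c) from (b) and \eqref{eq:construction}. The same lemma shows that we may substitute stopping times for $\bs$, that (b) then holds almost surely, and that two such substitutions agree almost surely on the event where the stopping times agree. Only finitely many substitutions are used below.

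Set $\theta_0=0$ and define stopping times $\theta_1,\dots,\theta_k$ recursively. Let $\theta_l=T_{i_l}(\theta_1,\dots,\theta_{l-1})$ if $\theta_{l-1}$ is finite and this time exceeds it, and let $\theta_l=\infty$ otherwise. Then $\theta_l$ depends only on the inputs of $i_1,\dots,i_l$. When the front is independent of $(X_0^i,B^i)$, conditioning on it gives the solution of \eqref{eq:decoupled} for the realised front, as one sees from the Picard iteration. Hence, by (a), the law of $\theta=(\theta_1,\dots,\theta_k)$ on $\{\theta_k<\infty\}$ is the iterated measure in \eqref{eq:history}. Moreover, given $\theta$, the times $T_i(\theta)$ for $i\in S$ are independent. In the particle system, so are the pairs $(T_i(\theta),X^i[f^\theta]_t)$, and they satisfy \eqref{eq:survivor} with $\bs=\theta$.

If the first $k$ infections are those of $i_1,\dots,i_k$, without ties, then (c) gives $\varsigma_l=\theta_l$ for $l\le k$. A tie at the next step would require $T_i(\theta)=T_{i'}(\theta)<\infty$ for two indices in $S$, which has probability zero by (a) and the conditional independence. Since $k$ and the indices were arbitrary, there are almost surely no ties. We claim that, almost surely,
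\begin{equation}\label{eq:event}
E=\{\theta_k\le t\}\cap\bigcap_{i\in S}\{T_i(\theta)>t\}.
\end{equation}
The inclusion of $E$ in the right-hand side follows from (c). Conversely, suppose the right-hand side occurs, and assume inductively that the first $l-1$ infections are those of $i_1,\dots,i_{l-1}$, where $l\le k$. Every $i\notin\{i_1,\dots,i_l\}$ satisfies $T_i(\theta|j)>\theta_l$ for some $j\ge l$: take $j=k$ if $i\in S$, and otherwise choose $j$ with $i=i_{j+1}$. By (b), $T_i(\theta|l-1)>\theta_l$. Thus (c) shows that $i_l$ is infected next, at time $\theta_l$. After $k$ steps, (c) gives $\varsigma_{k+1}>t$, which proves \eqref{eq:event}.

On $E$, we have $\tau^{i_l}=\theta_l$ and $X^{i,n}_t=X^i[f^\theta]_t$ for $i\in S$. Conditioning on $\theta$ in \eqref{eq:event} now gives both formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Since $\langle\nu^{\mu_i}_t[f],1\rangle=1-\Phi_{\mu_i}(f)_t$, Proposition \ref{prop:history} shows that the two infection histories have the same law up to any time $t$. This proves (i). Comparing \eqref{eq:history} for general $\phi_i$ with the case $\phi_i\equiv1$ proves (ii). For (iii), we have $\tilde\tau^i\le t$ if and only if $U_i\le\Phi_\mu(\tilde I^n)_t$, which is \eqref{eq:closed}. Therefore $|\tilde I^n_t-\Phi_\mu(\tilde I^n)_t|\le\sup_u|G_n(u)-u|$ for all $t$, and \eqref{eq:universal} follows from the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart},
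\begin{equation}\label{eq:DKW}
\Prob\Bigl(\sup_{u\in[0,1]}|G_n(u)-u|>\eps\Bigr)\le2e^{-2n\eps^2}.
\end{equation}
This completes the proof.
\end{proof}

\section{Concentration around the mean-field limit}\label{sect:concentration}

In this section, Assumption \ref{assump:lipschitz} is in force. We show that $\Phi$ is a contraction in a weighted norm and then apply this to the threshold system.

\subsection{A Lipschitz estimate}

\begin{lemma}[Increments of the local time]\label{lem:increments}
For $f\in\M$ and $0\le s<t\le T$,
\[
\E\bigl[K[f]_t-K[f]_s\bigr]\le\kappa\,m(\mu)\sqrt{t-s}+A[f]_t-A[f]_s.
\]
\end{lemma}

\begin{proof}
Omit $f$ from the notation, and let $Y=X-A$ and $r=\sqrt{t-s}$. Apply It\^o's formula to $re^{-Y/r}$. Since $Y=0$ on the support of $\mathrm{d}K$, this gives
\[
\E[K_t-K_s]\le r+\E\int_s^te^{-Y_u/r}\Bigl(\frac{L^2}{2r}+|b(u,X_0,X_u)|\Bigr)\di u+A_t-A_s.
\]
It remains to note that $e^{-Y_u/r}|b(u,X_0,X_u)|\le|b(u,X_0,a_0)|+L\alpha+Lr$.
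\end{proof}

\begin{lemma}[Lipschitz estimate]\label{lem:lipschitz}
There is a constant $\kappa_0$, independent of $\mu$, such that
\[
|\Phi_\mu(f^2)_t-\Phi_\mu(f^1)_t|\le d_{\mathrm{BL}}\bigl(\nu^\mu_t[f^2],\nu^\mu_t[f^1]\bigr)\le\kappa_0\,m(\mu)\,\|\varrho*(f^2-f^1)\|_t
\]
for all $f^1,f^2\in\M$ and $t\le T$.
\end{lemma}

\begin{proof}
The first inequality follows by testing with $\phi\equiv1$. For the second, write $g^j=g[f^j]$ and integrate by parts to get
\begin{equation}\label{eq:Lambdadiff}
\Lambda^2_t-\Lambda^1_t=2\int_0^t(g^2_s-g^1_s)\di K^2_s+2g^1_t(K^2_t-K^1_t)-2\int_0^t(K^2_s-K^1_s)\di g^1_s.
\end{equation}
As $C[f^1]$ is a difference of two monotone functions with values in $[0,1]$, the supremum and total variation of $g^1$ on $[0,T]$ are bounded uniformly in $f^1$. Also, $\|g^2-g^1\|_t\le\kappa\|A^2-A^1\|_t$. Lemma \ref{lem:increments} and \eqref{eq:Lp} therefore give
\[
\E\bigl[|X^2_t-X^1_t|+|\Lambda^2_t-\Lambda^1_t|\bigr]\le\kappa\,m(\mu)\|A^2-A^1\|_t.
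\]
By \eqref{eq:Phi}, the left-hand side dominates the distance $d_{\mathrm{BL}}$ in the statement.
\end{proof}

For $\lambda>0$, let $|u|_\lambda=\sup_{t\le T}e^{-\lambda t}|u_t|$ and $\hat\varrho(\lambda)=\int e^{-\lambda s}\varrho(s)\di s$. We shall repeatedly use that
\begin{equation}\label{eq:weighted}
e^{-\lambda t}\|\varrho*u\|_t\le\hat\varrho(\lambda)\sup_{s<t}e^{-\lambda s}|u_s|\qquad\text{and}\qquad\lim_{\lambda\to\infty}\hat\varrho(\lambda)=0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:concentration}}

Choose $\lambda$ with $\kappa_0m(\mu)\hat\varrho(\lambda)\le1/2$. By Lemma \ref{lem:lipschitz} and \eqref{eq:weighted}, $\Phi$ is a $\frac12$-contraction on the complete metric space $(\M_T,|\cdot|_\lambda)$. Hence it has a unique fixed point $I$, and
\begin{equation}\label{eq:residual}
\|f-I\|_T\le2e^{\lambda T}\|f-\Phi(f)\|_T\qquad\text{for all }f\in\M_T.
\end{equation}

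\emph{Part (i).} For identically distributed starting points, the claim follows at once from \eqref{eq:residual} and \eqref{eq:universal}. In general, we work with the threshold system. Let $e_t=\eps e^{\lambda(t-T)}$ and define
\[
p_i^\pm(t)=\Phi_{\mu_i}(I)_t\pm\frac{m(\mu_i)}{2m(\mu)}e_t,\qquad\tau^i_\pm=\inf\{t\le T:p_i^\pm(t)\ge U_i\},\qquad F^\pm_t=\frac1n\sum_{i=1}^n\one_{\tau^i_\pm\le t}.
\]
Both $\Phi_\mu$ and $m(\mu)$ are affine in $\mu$, and $p_i^+$ is increasing, so $\E F^+_t\le I_t+e_t/2$ and $\E F^-_t\ge I_t-e_t/2$.

Each $F^\pm$ is the empirical distribution function of independent variables. Symmetrisation, followed by Doob's inequality for the random signs arranged in the order of these variables, gives $\E\|F^\pm-\E F^\pm\|_T\le4/\sqrt n$. By the bounded differences inequality, $\|F^\pm-\E F^\pm\|_T\ge4/\sqrt n+x$ with probability at most $e^{-2nx^2}$. Thus, outside an event of probability $\kappa e^{-n\eps^2/\kappa}$, both norms are less than $e_0/2$.

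We claim that then $|\tilde I^n_t-I_t|<e_t\le\eps$ on $[0,T]$. Otherwise, by right-continuity, there is a first time $\rho\le T$ with $|\tilde I^n_\rho-I_\rho|\ge e_\rho$. By Lemma \ref{lem:lipschitz} and \eqref{eq:weighted}, we have $p_i^-\le\Phi_{\mu_i}(\tilde I^n)\le p_i^+$ on $[0,\rho]$ for every $i$. Hence $F^-_\rho\le\tilde I^n_\rho\le F^+_\rho$, which gives the contradiction $|\tilde I^n_\rho-I_\rho|<e_\rho/2+e_0/2\le e_\rho$.

\emph{Part (ii).} Let $\bar\nu=\nu^\mu_t[I^n]/(1-\Phi(I^n)_t)$. Then
\[
d(P^n_t,\nu^\mu_t[I])\le d\bigl(P^n_t,(1-I^n_t)\bar\nu\bigr)+|I^n_t-\Phi(I^n)_t|+d\bigl(\nu^\mu_t[I^n],\nu^\mu_t[I]\bigr).
\]
The last two terms are controlled by \eqref{eq:universal}, Lemma \ref{lem:lipschitz}, and part (i). Given $\mathcal I^n_t$, the $k=n(1-I^n_t)$ susceptible individuals form an independent sample from $\bar\nu$, by Theorem \ref{thm:threshold}(ii). Integrating by parts, the first term is at most $k/n$ times the uniform distance between the empirical and true distribution functions of this sample, and it vanishes if $k=0$. By \eqref{eq:DKW}, it exceeds $\eps$ with conditional probability at most $2e^{-2n^2\eps^2/k}\le2e^{-2n\eps^2}$.

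\emph{Part (iii).} When $b$ and $\sigma$ do not depend on $x_0$, the proof of Lemma \ref{lem:comparison} also applies to two starting points $x_1,x_2$ and a common front. Then $v=0$ and $|w|\le|x_2-x_1|$, so $\E\|K^2-K^1\|_T\le\kappa|x_2-x_1|$. By \eqref{eq:Lambdadiff}, the bounded function $x\mapsto\Phi_{\delta_x}(f)_t$ is Lipschitz, uniformly in $f$ and $t\le T$. Thus $\|\Phi_{\mu'}(f)-\Phi_\mu(f)\|_T\le\kappa\,d_{\mathrm{BL}}(\mu,\mu')$, and the claim follows from \eqref{eq:residual} with $f=I^{\mu'}$.\qed

\section{Fluctuations of the infected proportion}\label{sect:fluctuations}

We now work under the assumptions of Theorem \ref{thm:clt}. The main task is to show that $\Lin$ is the derivative of $\Phi$ at $I$, even though $b$ and $\sigma$ are only Lipschitz.

\subsection{The mean-field particle near the front}

\begin{lemma}\label{lem:front}
The particle $X=X[I]$ has the following properties.
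\begin{enumerate}[(i)]
\item For each $t\in(0,T]$, we have $\Prob(X_t=A_t)=0$.
\item Almost surely, whenever $X_t>A_t$ and $0<\delta<\zeta_t$, we have $K_{\zeta_t-\delta}<K_{\zeta_t}$.
\item For almost every $(t,\omega)$, both $b(t,X_0,\cdot)$ and $\sigma(t,X_0,\cdot)$ are differentiable at $X_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $A$ is $\frac12$-H\"older. Fix $\delta>0$ and let $u_t=I_t-I_{t-\delta}$, so that $A_t-A_{t-\delta}=\alpha(\varrho*u)_t$. Since $I=\Phi(I)$, Lemma \ref{lem:increments} gives $0\le u\le\kappa\sqrt\delta+\kappa\,\varrho*u$. By \eqref{eq:weighted}, it follows that $\|u\|_T\le\kappa\sqrt\delta$, as required. For the rest of the proof, we condition on $X_0$ and write $b_r=b(r,X_r)$ and $\sigma_r=\sigma(r,X_r)$.

(i) On $\{X_t=A_t\}$, we have for all $s<t$ that
\begin{equation}\label{eq:backward}
\int_s^tb_r\di r+\int_s^t\sigma_r\di B_r\le X_t-X_s\le A_t-A_s\le\kappa\sqrt{t-s}.
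\end{equation}
The Skorokhod map and the H\"older bound give $\E|X_r-X_s|^2=O(r-s)$. Hence $R_s=\int_s^t(\sigma_r-\sigma_s)\di B_r$ satisfies $\E R_s^2=O((t-s)^2)$. Along $s_j=t-2^{-j}$, we therefore have $R_{s_j}/\sqrt{t-s_j}\to0$ almost surely. On the other hand, $\limsup_j(B_t-B_{s_j})/\sqrt{t-s_j}=\infty$ almost surely, by Blumenthal's law for the reversed Brownian motion. As $\sigma\ge1/L$, \eqref{eq:backward} fails almost surely.

(ii) For rational $q$, let $\rho_q$ be the first time from $q$ onwards at which $X=A$. Almost surely on $\{\rho_q<T\}$, the process $K$ grows immediately after $\rho_q$. Indeed, otherwise $\int_{\rho_q}^s(b_r\di r+\sigma_r\di B_r)\ge A_s-A_{\rho_q}\ge0$ for all $s$ just after $\rho_q$, contradicting the law of the iterated logarithm for the time-changed martingale. Given $t$ and $\delta$ as in the statement, choose $q\in(\zeta_t-\delta,\zeta_t)$. Then $\rho_q\le\zeta_t<t$, so $K_{\zeta_t-\delta}\le K_{\rho_q}<K_t=K_{\zeta_t}$.

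(iii) The points $(t,x)$ at which differentiability fails form a Lebesgue null set. On $[q,\rho_q]$, the process $X$ agrees with an unreflected non-degenerate diffusion. By Krylov's estimate \cite[Ch.~2, Sect.~3]{Krylov} and localisation, the graph of such a diffusion spends zero time in any null set. The intervals $[q,\rho_q]$ cover $\{t>0:X_t>A_t\}$, which has full measure by (i).
\end{proof}

We can now record the basic properties of $\Lin$. From \eqref{eq:dots}, the moments of $\Ex^{\pm1}$, and Lemma \ref{lem:increments}, we obtain
\begin{equation}\label{eq:Lbound}
\E\|\dot\Lambda\|_t\le\kappa\|h\|_t,\qquad\text{and so}\qquad|(\Lin z)_t|\le\kappa\|\varrho*z\|_t.
\end{equation}
By Lemma \ref{lem:front}(i) and $h_0=0$, the process $\dot X$ is almost surely continuous at each fixed time. Hence $t\mapsto\E[e^{-\Lambda_t}\dot\Lambda_t]$ is continuous, by dominated convergence. By \eqref{eq:weighted}, $\Lin$ is a contraction for $|\cdot|_\lambda$ when $\lambda$ is large. Thus $1-\Lin$ has a bounded inverse on the bounded measurable functions, and this inverse preserves $C[0,T]$.

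\subsection{Linearisation at the fixed point}

\begin{prop}\label{prop:linearisation}
Let $R(f)=\Phi(f)-I-\Lin(f-I)$. Then $\|R(f)\|_T=o(\|f-I\|_T)$ as $f\to I$ in $\M_T$.
\end{prop}

\begin{proof}
Take $f^k\in\M_T$ with $0<\eps_k=\|f^k-I\|_T\to0$, and take $t_k\in[0,T]$. It suffices to show that $R(f^k)_{t_k}/\eps_k\to0$ along a subsequence. The functions $h^k=(A[f^k]-A)/\eps_k$ are bounded and equicontinuous, because translation of $\varrho$ is continuous in $L^1$. We may therefore assume that $h^k\to h$ uniformly and $t_k\to t$. If $t=0$, we are done, since Lemma \ref{lem:lipschitz} and \eqref{eq:Lbound} give $|R(f^k)_{t_k}|/\eps_k\le\kappa\|h^k\|_{t_k}\to0$.

Let $t>0$, and define $\dot X,\dot K,\dot\Lambda$ from $h$. By \eqref{eq:Lbound} and the continuity noted after it, $\Lin(f^k-I)_{t_k}/\eps_k\to\E[e^{-\Lambda_t}\dot\Lambda_t]$. We must show that $(\Phi(f^k)-I)_{t_k}/\eps_k$ has the same limit.

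\emph{Step 1: the exponentials.} Apply Lemma \ref{lem:comparison} to the pair $(I,f^k)$, and write $K^k,\Lambda^k,D^k,N^k,\Ex^k$ for $K[f^k],\Lambda[f^k],D,N^\Delta,\Ex^\Delta$. By \eqref{eq:Lp}, we may assume that $D^k\to0$ and $K^k\to K$ uniformly, almost surely. By Lemma \ref{lem:front}(iii), the difference quotients in $N^k$ then converge boundedly and almost everywhere to $\partial_xb(s,X_s)$ and $\partial_x\sigma(s,X_s)$. Along a further subsequence, $\Ex^k\to\Ex$ uniformly, almost surely. Consequently, $v^k:=h^k/\Ex^k$ converges uniformly to $v:=h/\Ex$. We set $w^k=D^k/(\eps_k\Ex^k)$, and note that the conclusions of Lemma \ref{lem:comparison} about $(w,v)$ hold for $(w^k,v^k)$.

\emph{Step 2: the positions.} We claim that, almost surely,
\begin{equation}\label{eq:Dlimit}
D^k_{r_k}/\eps_k\to\dot X_r\qquad\text{whenever }r_k\to r\in(0,T]\text{ and }X_r>A_r.
\end{equation}
Write $\zeta=\zeta_r<r$. It is enough to prove that $w^k_{r_k}\to v_\zeta$. Fix $\delta\in(0,r-\zeta)$. For large $k$, neither particle touches its front on $[\zeta+\delta,r_k]$, so $w^k_{r_k}=w^k_{\zeta+\delta}$.

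If $\zeta=0$, then $|w^k_\delta|\le\|v^k\|_\delta$ by \eqref{eq:barrier}, and we conclude by letting $k\to\infty$ and then $\delta\to0$. If $\zeta>0$, we may take $\delta<\zeta$. By Lemma \ref{lem:front}(ii), $K$ grows on $[\zeta-\delta,\zeta]$, and hence so does $K^k$ for large $k$. By the first statement of Lemma \ref{lem:comparison}, $w^k-v^k$ can then be neither positive nor negative throughout this interval, so it has a zero there. Applying \eqref{eq:barrier} from that zero, we see that $w^k_{\zeta+\delta}$ lies between the minimum and the maximum of $v^k$ on $[\zeta-\delta,\zeta+\delta]$. Letting $k\to\infty$ and then $\delta\to0$ proves \eqref{eq:Dlimit}.

\emph{Step 3: the hazards.} By \eqref{eq:Lp}, $\|D^k\|_T/\eps_k$ is bounded in every $L^p$. In view of Lemma \ref{lem:front}(i), the convergence in \eqref{eq:Dlimit} therefore holds in $L^2$ for every deterministic sequence $r_k\to r>0$. By dominated convergence and Doob's inequality, $\int_0^\cdot(D^k/\eps_k)\di N^k\to\int_0^\cdot\dot X\di N$ uniformly, in $L^2$. Thus \eqref{eq:Kdiff} yields
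\[
(K^k-K)_{r_k}/\eps_k\to\dot K_r\quad\text{in }L^2,
\]
and these variables are bounded in $L^2$ uniformly over $k$ and the time. Since $\gamma$ is $C^1$, we also have
\[
(g[f^k]_s-g_s)/\eps_k\to\partial_y\gamma(s,C_s)(h_s-h_{s-\bar d})/\alpha\quad\text{uniformly in }s\le T.
\]
Now divide \eqref{eq:Lambdadiff} at time $t_k$ by $\eps_k$. The first term converges almost surely, and it is dominated by $\kappa K^k_T$, which converges in $L^1$. The other two terms converge in $L^1$ by the above, as $g$ is deterministic, continuous, and of bounded variation. Hence $(\Lambda^k-\Lambda)_{t_k}/\eps_k\to\dot\Lambda_t$ in $L^1$. Finally, by the mean value theorem,
\[
\frac{(\Phi(f^k)-I)_{t_k}}{\eps_k}=\E\Bigl[e^{-\xi_k}\frac{(\Lambda^k-\Lambda)_{t_k}}{\eps_k}\Bigr]
\]
with $0\le\xi_k\to\Lambda_t$ in probability. The right-hand side tends to $\E[e^{-\Lambda_t}\dot\Lambda_t]$, as required.
\end{proof}

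\subsection{Proof of Theorem \ref{thm:clt}}

The unique continuous solution of \eqref{eq:Z} is $Z=(1-\Lin)^{-1}(\mathbb B\circ I)$. It is a bounded linear image of $\mathbb B$, and so it is centred Gaussian.

Let $\mathbb G_n(u)=\sqrt n(G_n(u)-u)$. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, the thresholds can be coupled with a Brownian bridge $\mathbb B_n$ so that
\begin{equation}\label{eq:KMT}
\Prob\bigl(\sqrt n\,\|\mathbb G_n-\mathbb B_n\|_\infty>\kappa\log n+x\bigr)\le\kappa e^{-x/\kappa},\qquad x>0,
\end{equation}
for a universal $\kappa$. We realise $I^n$ as $\tilde I^n$ and set $Z^n=(1-\Lin)^{-1}(\mathbb B_n\circ I)$. Equation \eqref{eq:closed} can be written as
\[
(1-\Lin)\sqrt n(\tilde I^n-I)=\mathbb G_n\circ\Phi(\tilde I^n)+\sqrt n\,R(\tilde I^n).
\]
Therefore
\begin{equation}\label{eq:three}
\|\sqrt n(\tilde I^n-I)-Z^n\|_T\le\kappa\Bigl(\|\mathbb G_n-\mathbb B_n\|_\infty+\|\mathbb B_n\circ\Phi(\tilde I^n)-\mathbb B_n\circ I\|_T+\sqrt n\|R(\tilde I^n)\|_T\Bigr).
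\end{equation}

Fix $M>0$. By \eqref{eq:DKW}, we have $\|\mathbb G_n\|_\infty\le Mr_n$ outside an event of probability $2e^{-2M^2r_n^2}$. In that case, \eqref{eq:closed} and \eqref{eq:residual} show that $\tilde I^n$ and $\Phi(\tilde I^n)$ are both within $\delta_n=\kappa Mr_n/\sqrt n$ of $I$, where $\delta_n\to0$. The third term in \eqref{eq:three} is then bounded by a deterministic $o(r_n)$, by Proposition \ref{prop:linearisation}. The second term is controlled by the standard estimate
\[
\Prob\Bigl(\sup_{|u-u'|\le\delta_n}|\mathbb B_n(u)-\mathbb B_n(u')|>\eta r_n\Bigr)\le\frac{\kappa}{\delta_n}\exp\Bigl(-\frac{\eta^2r_n^2}{\kappa\delta_n}\Bigr).
\]
For large $n$, \eqref{eq:KMT} shows that the first term exceeds $\eta r_n$ with probability at most $\kappa\exp(-\eta r_n\sqrt n/\kappa)$. For every $\eta>0$, the logarithms of these two bounds, divided by $r_n^2$, tend to $-\infty$. Hence the upper limit in \eqref{eq:coupling} is at most $\log6-2M^2$, and we let $M\to\infty$.

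Taking $r_n=1$ gives (i), since $A^n-A=\alpha\,\varrho*(I^n-I)$. For (ii), Schilder's theorem and the contraction principle give the stated principle for $Z^n/r_n$. By \eqref{eq:coupling}, this sequence is exponentially equivalent to $\sqrt n(I^n-I)/r_n$, so the principle transfers \cite[Thm.~4.2.13]{DemboZeitouni}.\qed

\section{Large deviations of the infected proportion}\label{sect:ldp}

The upper bound follows from Sanov's theorem for the thresholds. The lower bound needs a different argument, because the equation $f=G\circ\Phi(f)$ need not be known to have a unique solution when $G$ merely has finite entropy. We shall instead compare likelihoods by means of Proposition \ref{prop:history}.

\subsection{Likelihood ratios for a single particle}

\begin{lemma}\label{lem:renyi}
Suppose that $\gamma>0$, $\varrho$ is bounded, and $\int e^{cx^2}\mu(\mathrm{d}x)<\infty$ for some $c>0$. Fix $f\in\M_T$ and let $\pi=\pi_{\Phi(f)}$. Then $\pi$ has a density $r(f',\cdot)$ with respect to $\pi_{\Phi(f')}$ for every $f'\in\M_T$, and for each $q>0$,
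\[
\limsup_{\|f'-f\|_T\to0}\int r(f',s)^q\,\pi(\mathrm{d}s)\le1.
\]
\end{lemma}

\begin{proof}
We use the Lamperti transformation from \cite[Prop.~4.4 and Sect.~4.3]{FS22}, which applies because the fronts are now Lipschitz. Let
\[
\Upsilon(t,x)=\int_{a_0}^x\frac{\mathrm{d}y}{\sigma(t,y)},\qquad a^f_t=\Upsilon(t,A[f]_t),\qquad Y^f_t=\Upsilon(t,X[f]_t)-a^f_t.
\]
Then $Y^f$ is reflected at zero, with $\mathrm{d}K[f]_t=\sigma(t,A[f]_t)\di\tilde K_t$ and
\[
\mathrm{d}Y^f_t=\beta^f(t,Y^f_t)\di t+\mathrm{d}B_t+\mathrm{d}\tilde K_t,\qquad\beta^f(t,y)=(\beta_1+\beta_2)(t,y+a^f_t)-\partial_ta^f_t.
\]
Here $\beta_1$ and $\beta_2$ are the functions $\partial_t\Upsilon+b/\sigma$ and $-\frac12\partial_x\sigma$, expressed in the variable $\Upsilon(t,x)$, and
\[
\partial_ta^f_t=(\partial_t\Upsilon)(t,A[f]_t)+\frac{\partial_tA[f]_t}{\sigma(t,A[f]_t)}.
\]
We have $|\beta^f(t,y)|\le\kappa(1+|X_0|+y)$. Gronwall's inequality gives $\|Y^f\|_T\le\kappa\Xi$ with $\Xi=1+|X_0|+\|B\|_T$, and $\E e^{c'\Xi^2}<\infty$ for some $c'>0$. The drift is square-integrable along every continuous path. Hence, by Girsanov's theorem and localisation, the law of $Y^f$ given $X_0$ is equivalent to that of a reflected Brownian motion, with the usual density. In particular, $Y^f_t$ has a conditional density for $t>0$. All of this holds equally for $f'$.

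Let $\vartheta^f_t=2\sigma(t,A[f]_t)g[f]_t$. Let $\tau$ be the first $t\le T$ at which $\int_0^t\vartheta^f\di\tilde K$ reaches an independent standard exponential variable $\chi$, with $\tau=\infty$ if there is none. Then $\tau$ has law $\pi$. The law of $(X_0,Y^f,\tau)$ has a density with respect to the corresponding law for $f'$. Evaluated at $(X_0,Y^f,\tau)$, this density is $Q=Q_1Q_2$, where
\begin{align*}
\log Q_1&=-\int_0^T\Delta_t\di B_t+\frac12\int_0^T\Delta_t^2\di t,\qquad\Delta_t=(\beta^{f'}-\beta^f)(t,Y^f_t),\\
\log Q_2&=\one_{\tau\le T}\log\frac{\vartheta^f_\tau}{\vartheta^{f'}_\tau}+\int_0^{\tau\wedge T}(\vartheta^{f'}_t-\vartheta^f_t)\di\tilde K_t.
\end{align*}
Thus $r(f',\cdot)$ exists, and Jensen's inequality for $x\mapsto x^{1+q}$ gives $\int r(f',s)^q\,\pi(\mathrm{d}s)\le\E Q^q$.

Now let $\eps=\|f'-f\|_T\to0$. As $\gamma$ is continuous and positive, $\vartheta^{f'}/\vartheta^f\to1$ uniformly in $t$ and $X_0$. Since $\int_0^{\tau\wedge T}\vartheta^f\di\tilde K\le\chi$, we get $|\log Q_2|\le o(1)(1+\chi)$ with a deterministic $o(1)$.

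Next, $\|a^{f'}-a^f\|_T\le\kappa\eps$. The function $\partial_t\Upsilon$ is Lipschitz in $x$, and $|\partial_x(b/\sigma)|\le\kappa(1+|X_0|+|x|)$. Therefore
\[
|\Delta_t|\le\kappa\eps\Xi+\kappa\bigl|\partial_tA[f']_t-\partial_tA[f]_t\bigr|+\bigl|\beta_2(t,Y^f_t+a^{f'}_t)-\beta_2(t,Y^f_t+a^f_t)\bigr|.
\]
The last two terms are bounded. The middle one tends to zero in $L^1(0,T)$: for a smooth kernel this follows by integration by parts, and the general case follows by approximating $\varrho$ in $L^1$. The last one tends to zero in $\mathrm{d}t\otimes\Prob$-measure, since translation is continuous in $L^1_{\mathrm{loc}}$ and $Y^f_t$ has a conditional density. Hence $\int_0^T\Delta_t^2\di t\to0$ in probability, and $\int_0^T\Delta_t^2\di t\le\kappa(1+\eps^2\Xi^2)$. By the Cauchy--Schwarz inequality and the exponential supermartingale,
\[
\E Q_1^p\le\Bigl(\E\exp\Bigl\{(2p^2+p)\int_0^T\Delta_t^2\di t\Bigr\}\Bigr)^{1/2},
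\]
which stays bounded as $\eps\to0$ for each $p>0$. So $Q\to1$ in probability, and $Q$ is eventually bounded in each $L^p$. It follows that $\E Q^q\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ldp}}

For the distribution function $G$ of a probability measure on $[0,1]$, let $H(G)$ be its relative entropy with respect to Lebesgue measure. For $f\in\M_T$, let $\iota_f(u)=\inf\{t\le T:\Phi(f)_t\ge u\}$, with $\inf\emptyset=\infty$. The map $\iota_f$ sends Lebesgue measure to $\pi_{\Phi(f)}$, and it sends $\mathrm{d}G$ to $\pi_{G\circ\Phi(f)}$. Since entropy decreases under measurable maps,
\begin{equation}\label{eq:dataprocessing}
f=G\circ\Phi(f)\quad\text{implies}\quad J(f)\le H(G).
\end{equation}
Conversely, if $J(f)<\infty$, then the $G$ with density $(\mathrm{d}\pi_f/\mathrm{d}\pi_{\Phi(f)})\circ\iota_f$ satisfies $f=G\circ\Phi(f)$ and $H(G)=J(f)$.

\emph{Compactness and the upper bound.} Suppose that $f^k=G^k\circ\Phi(f^k)$ and that $G^k\to G$ weakly, where $H(G)<\infty$. Then $\mathrm{d}G$ has no atoms, so $G^k\to G$ uniformly. By Helly's theorem, a subsequence of $f^k$ converges almost everywhere to some $f^*\in\M_T$. By Lemma \ref{lem:continuity}, this subsequence converges uniformly to $f=G\circ\Phi(f^*)$. As $f=f^*$ almost everywhere, we have $f=G\circ\Phi(f)$, and so $J(f)\le H(G)$ by \eqref{eq:dataprocessing}.

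Since $H$ has weakly compact level sets, this proves that $J$ has compact level sets. For a closed set $F\subseteq\M_T$, let $\Gamma$ be the weak closure of the set of $G$ such that $f=G\circ\Phi(f)$ for some $f\in F$. The same argument shows that $\inf_\Gamma H\ge\inf_FJ$. By \eqref{eq:closed}, $\tilde I^n\in F$ implies $G_n\in\Gamma$, so the upper bound follows from Sanov's theorem \cite[Thm.~6.2.10]{DemboZeitouni}.

\emph{The lower bound.} Fix $f$ with $J(f)<\infty$, a radius $\eps_0>0$, and $q>0$. Take $\pi$ and a jointly measurable version of $r$ from Lemma \ref{lem:renyi}. Choose $\eps\le\eps_0$ so that
\begin{equation}\label{eq:two}
\int r(f',s)^q\,\pi(\mathrm{d}s)<2\qquad\text{whenever }\|f'-f\|_T<\eps.
\end{equation}
For $M>0$, define
\[
\Psi(f')_t=1\wedge\frac12\int_{[0,t\wedge T]}(r(f',s)\wedge M)^q\,\pi(\mathrm{d}s).
\]
This map is admissible, because $\pi$ has no atoms in $[0,T]$, and $r(f',\cdot)$ is determined $\pi$-almost everywhere on $[0,t]$ by the restriction of $\Phi(f')$ to $[0,t]$.

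Let $\mathbf P$, $\mathbf S$ and $\mathbf Q$ be the laws of the infection history on $[0,T]$ in the threshold systems for $\Phi$, for $\Psi$, and for the constant map $f'\mapsto\Phi(f)$, respectively. Thus $\mathbf P$ is the law for the particle system, and $\mathbf Q=\pi^{\otimes n}$. By Proposition \ref{prop:history}, at a history with $k$ infections at the times $\bs$,
\[
\frac{\mathrm{d}\mathbf Q}{\mathrm{d}\mathbf P}=W:=r(f^{\bs},\infty)^{n-k}\prod_{l=1}^kr(f^{\bs|l-1},s_l).
\]
Let $W_M$ be the same product with $r\wedge M$ in place of $r$, and let $O$ be the set of histories with $\|f^{\bs}-f\|_T<\eps$. On $O$, admissibility and \eqref{eq:two} give
\[
\Psi(f^{\bs|l-1})_{s_l}=\Psi(f^{\bs})_{s_l}<1\qquad\text{and}\qquad1-\Psi(f^{\bs})_T\ge\tfrac12\bigl(r(f^{\bs},\infty)\wedge M\bigr)^q\,\pi(\{\infty\}).
\]
In particular, the cap at $1$ in the definition of $\Psi$ is inactive at each $s_l$. Applying Proposition \ref{prop:history} again, we find that $\mathrm{d}\mathbf S/\mathrm{d}\mathbf Q\ge2^{-n}W_M^q$ on $O$. Since $\mathbf S(O)\le1$, letting $M\to\infty$ yields $\int_OW^q\di\mathbf Q\le2^n$. H\"older's inequality now gives
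\[
\mathbf Q(O)^{1+q}=\Bigl(\int_OW\di\mathbf P\Bigr)^{1+q}\le\mathbf P(O)^q\int_OW^{1+q}\di\mathbf P\le2^n\,\mathbf P(O)^q.
\]
As $J(f)<\infty$, the measure $\pi_f$ has no atoms in $[0,T]$, so the uniform ball around $f$ contains a weak neighbourhood of $\pi_f$. By Sanov's theorem, $\liminf_nn^{-1}\log\mathbf Q(O)\ge-H(\pi_f\mid\pi)=-J(f)$. Consequently,
\[
\liminf_{n\to\infty}\frac1n\log\Prob\bigl(\|I^n-f\|_T<\eps_0\bigr)\ge-\frac{(1+q)J(f)+\log2}{q}.
\]
Letting $q\to\infty$ completes the proof.\qed

\end{document}
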